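\documentclass[11pt]{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sCol}{\mathrm{sk}\mathcal{CS}\mathrm{urf}}
\newcommand{\Toph}{\mathrm{Top}_{\K\text{-}\mathrm{Alg}_\hbar}}

\title{Coherent Quantization using Layered Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Li-Bland and \v{S}evera showed that their quantization of the moduli spaces attached to coloured surfaces is functorial for morphisms compatible with skeleta. We give a short proof of this theorem in its original generality. One formula attaches an $n$-linear operation to any $n$ morphisms with a common target, and these operations compose as the morphisms do. Associativity of the star product, multiplicativity of the quantized morphisms, functoriality and monoidality all follow by specializing this composition law.
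\end{abstract}
\maketitle

\section{Introduction}

\subsection{Coloured Surfaces, and their Quantization}\label{sec:Intro}
Let $G$ be an affine algebraic group over a field $\K$ of characteristic zero, let $\g$ be its Lie algebra, and fix a $G$-invariant tensor $t\in S^2\g$. A subgroup with Lie algebra $\mf c$ is \emph{coisotropic} when $t\in\mf c\otimes\g+\g\otimes\mf c$. A \emph{coloured surface} is a compact oriented surface with finitely many disjoint boundary arcs, at least one on each component, each labelled by a coisotropic subgroup. The arcs are called \emph{domain walls}. Flat $G$-bundles whose structure group is reduced along each wall to its label form a Poisson moduli space \cite{LSquilt}.

In \cite{LSquant}, Li-Bland and \v{S}evera used a Drinfel'd associator and a skeleton of the surface to quantize this space. The main theorem of their subsequent paper \cite[Theorem~3.1]{LS} says that the quantization is a monoidal functor. It is stated for ciliated graphs whose edges carry arbitrary schemes with coisotropic stabilizers, and it leads to quantizations of Poisson algebraic groups and of many of their actions.

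The proof in \cite{LS} works with algebras in Drinfel'd categories. It imports from \cite{LSquant} that fusion and reduction are monoidal functors and that the edge algebras are braided commutative. It then promotes fusion to a 2-functor, constructs a monoidal transformation between two reductions, proves that diagonals give morphisms of fused algebras, and combines these results. More recently, Karlsson, Keller, M\"uller and Pulmann \cite{KKMP} recovered the quantization of \cite{LSquant} for reductive $G$ from factorization homology, and Pulmann \cite{Pul} described its dependence on the skeleton by means of the Kontsevich integral of tangles. Both papers use more machinery than is needed here, and changes of skeleton are not discussed below.

The purpose of this note is to prove the theorem of \cite{LS} directly (Theorem~\ref{thm:main}). The starting point is that the star product and the quantized morphisms have the same shape. In both, a parenthesized braid carries half-edges grouped by their \emph{vertex} to half-edges grouped by their \emph{image}, and a classical pullback follows. For the product at a bivalent vertex, and for a morphism merging two such vertices, the regroupings are
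$$(h^1k^1)(h^2k^2)\longrightarrow(h^1h^2)(k^1k^2)\qquad\text{and}\qquad(1\,2)(3\,4)\longrightarrow(1\,(2\,3))\,4.$$
We apply this recipe to any sequence of morphisms $\phi_1,\dots,\phi_n$ with a common target, drawing the strands of $\phi_1$ in front of those of $\phi_2$, and so on. The result is an $n$-linear operation $\la\phi_1,\dots,\phi_n\ra$ on invariant functions, and the star product is $\la\id,\id\ra$. Cabling a braid shows that these operations compose as the morphisms do. For instance, $\la\phi\ra$ is multiplicative because
$$\la\phi\ra\circ\la\id,\id\ra=\la\phi,\phi\ra=\la\id,\id\ra\circ\big(\la\phi\ra\otimes\la\phi\ra\big).$$

None of the categorical statements listed above is used, and associativity of the star product is not assumed. The only result quoted in the proof is that an associator gives an invariant of parenthesized braids (Theorem~\ref{thm:Z}), which \cite{LS} needs as well. The argument also verifies compatibility with composition explicitly, and it treats disconnected groups along with connected ones. In \S~\ref{sec:App} we deduce the geometric form of the theorem, \cite[Theorem~4.1]{LS}.

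\subsection{Acknowledgements}
The construction and the statements of Theorems~\ref{thm:main} and~\ref{thm:geom} are due to Li-Bland and \v{S}evera. So are the two uses of coisotropy reproved in Lemma~\ref{lem:classical}(b),(c), and the idea of checking identities for this quantization by comparing braids \cite{LSquant,LS}. The closest precedent for the present approach is the work of Pulmann and \v{S}evera \cite{PS}, following \cite{Sev}. There the product and the coproduct of a Hopf algebra both come from braids whose strands may merge at the top; in our terms this concerns one vertex with identical legs. Sequences of morphisms with a common target form a sequential multicategory in the sense of Pisani \cite{Pis}. Multiplying by stacking layers is familiar from skein algebras \cite{Tur}, and the convexity argument in Lemma~\ref{lem:layer} is standard in the study of little cubes (cf.\ \cite{BFSV}).

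\section{Preliminaries}

\subsection{Combinatorics}
An \emph{ordered morphism} is a map of finite sets with linearly ordered fibres. Such maps compose lexicographically. An \emph{arrangement} of a map $I\to J$ writes each fibre as a fully parenthesized word, using each element once (this is a parenthesized ordered morphism in \cite{LS}). If $P$ arranges $I\to J$ and $R$ arranges $J\to L$, we obtain $R\circ P$ by substituting the words of $P$ for the letters of $R$. A letter whose fibre is empty is erased.

A \emph{braid} $b:P\to\tilde P$ between two arrangements of one map consists of a parenthesized braid for each fibre, with strands joining equal letters. We write $b_2b_1$ for $b_1$ followed by $b_2$. Braids $b:P\to\tilde P$ and $c:R\to\tilde R$ give rise to braids
$$R\circ b:R\circ P\to R\circ\tilde P,\qquad c\circ P:R\circ P\to\tilde R\circ P.$$
The first places the components of $b$ side by side. The second is the cabling of $c$, in which each strand is replaced by parallel strands indexed by its fibre.

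Suppose that $I$ is divided into a sequence of subsets, called \emph{layers}. Two arrangements of $I\to J$ \emph{agree on layers} if they induce the same order on the intersection of any fibre with any layer. A braid is \emph{layered} if it has a diagram in which, at every crossing, the over-strand belongs to a strictly earlier layer than the under-strand. Composites of layered braids are layered.

\begin{Lemma}\label{lem:layer}
Two arrangements which agree on layers are joined by exactly one layered braid.
\end{Lemma}
\begin{proof}
We may assume that there is one fibre. View a braid as a motion of points $(x_h,y_h)$, $h\in I$, where $y$ is the distance from the viewer. It is layered exactly when it can be drawn with the $r$-th layer in the plane $y=r$, apart from motions in the $y$-direction at its two ends. Such a drawing is a path in
$$\{x\in\mathbb R^I\mid x_h<x_k\text{ whenever $h$ precedes $k$ in the same layer}\}.$$
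This set is convex and contains both endpoints, so a path exists and is unique up to homotopy.
\end{proof}

\subsection{Drinfel'd Associators}
For a finite set $I$, let $\mf t_I$ be the degree completion of the Lie algebra with generators $t_{hk}=t_{kh}$, for $h\neq k$ in $I$, and relations $[t_{hk},t_{lm}]=0=[t_{hk},t_{hl}+t_{kl}]$ for distinct indices. A map $p:I\to J$ induces a homomorphism
$$p^!:\mf t_J\to\mf t_I,\qquad p^!t_{lm}=\sum_{p(h)=l,\ p(k)=m}t_{hk}.$$
Fix a Drinfel'd associator $\Phi$ over $\K$. It is the exponential of a Lie series in two variables with no linear term. We use it through the following result of Drinfel'd \cite{Dr}, in the form given in \cite[\S~3]{BN} and \cite[Chapter~10]{Fr}.

\begin{Theorem}\label{thm:Z}
There is an invariant $Z(b)\in\exp\mf t_I$ of parenthesized braids with strands labelled by $I$, compatible with relabelling, with the following properties. It takes the value $\Phi(t_{12},t_{23})$ on $(1\,2)\,3\to1\,(2\,3)$, and the value $\exp(t_{12}/2)$ on the crossing $1\,2\to2\,1$ with $1$ over $2$. When extended to braids between arrangements by taking the product over the fibres, it satisfies
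\begin{equation}\label{eq:Z}
Z(b_2b_1)=Z(b_2)Z(b_1),\qquad Z(R\circ b)=Z(b),\qquad Z(c\circ P)=p^!Z(c),
\end{equation}
where $p$ is the map arranged by $P$.
\end{Theorem}

\section{Coloured surfaces}

\subsection{(Combinatorial) Skeletized Coloured Surfaces}
We recall the setting of \cite[\S~3.3]{LS}. In this section $\g$ is any Lie algebra over $\K$, and $t=t^{\alpha\beta}\xi_\alpha\otimes\xi_\beta\in(S^2\g)^\g$, with summation over Greek indices.

A \emph{coisotropic group} is an affine algebraic group $C$ with an inclusion $\mf c\subseteq\g$ of its Lie algebra and a compatible action on $\g$ fixing $t$, such that $t\in\mf c\otimes\g+\g\otimes\mf c$. Morphisms of coisotropic groups respect the inclusion and the action. A $(C,\g)$-\emph{action} on a $\K$-scheme consists of actions of $C$ and $\g$ which agree on $\mf c$, the latter being $C$-equivariant.\footnote{Some of these compatibilities are tacit in \cite{LS}. They are automatic for subgroups of $G$, their inclusions, and $G$-schemes.}

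\begin{Definition}
A \emph{skeletized coloured surface} $\Gamma$ consists of the following.
\begin{itemize}
\item Finite sets of vertices, half-edges and edges, with surjections $V\xleftarrow{\,i\,}H\xrightarrow{\,j\,}E$, where $i$ is an ordered morphism. Each vertex $v$ has a sign $\epsilon_v=\pm1$, which its half-edges inherit. An edge has at most one half of each sign.
\item A coisotropic group $C_v$ for each vertex $v$.
\item A scheme $X_e$ for each edge $e$, with a $(C_{i(h)},\g)$-action for each half $h$ of $e$. These actions commute, and together they have coisotropic stabilizers. Writing $\xi^h$ for the vector field by which $\xi\in\g$ acts at $h$, this means that all local functions $f,g$ on $X_e$ satisfy
\begin{equation}\label{eq:coiso}
\sum_{j(h)=e}\epsilon_h\,t^{\alpha\beta}(\xi_\alpha^hf)(\xi_\beta^hg)=0.
\end{equation}
\end{itemize}
A \emph{map} $\phi:\Gamma\to\Gamma'$ consists of maps $\phi_V,\phi_H,\phi_E$ which preserve signs and commute with $i$ and $j$, morphisms $C'_{\phi(v)}\to C_v$, and equivariant morphisms $X'_{\phi(e)}\to X_e$. Since $j$ embeds each fibre of $\phi_H$ in a fibre of $\phi_E$, an order, arrangement or braid for $\phi_E$ induces one for $\phi_H$, which we indicate by a subscript $H$.

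A \emph{morphism} is a map with orders on the fibres of $\phi_V$ and $\phi_E$, such that
\begin{equation}\label{eq:morph}
\phi_V\circ i=i'\circ\phi_H\quad\text{as ordered morphisms.}
\end{equation}
These form a category $\sCol$, which is monoidal under disjoint union.\footnote{Our edges with one half are the widowed half-edges of \cite{LS}, and when these are sent to one another the definition is that of \cite{LS}. We also allow them to be sent to a full edge $e'$, the missing half then acting trivially. If orders are prescribed only over the two halves of $e'$, as in \cite{LS}, they agree on the full edges and so extend to $\phi_E^{-1}(e')$. Formula \eqref{eq:op} does not depend on the extension, as one sees by parenthesizing $w$ from the left.}
\end{Definition}

Put $X_\Gamma=\prod_eX_e$ and $C_\Gamma=\prod_vC_v$. The \emph{classical moduli space} $\mc M_\Gamma$ is the topological quotient $X_\Gamma/C_\Gamma$ with the sheaf of $C_\Gamma$-invariant functions. A map $\phi$ induces compatible morphisms $X_{\Gamma'}\to X_\Gamma$ and $C_{\Gamma'}\to C_\Gamma$, hence a morphism $\mc M_{\Gamma'}\to\mc M_\Gamma$. We write $\phi^*$ for the pullback of functions.

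\subsection{The ringed space $\mc M^\hbar_\Gamma$ and its functoriality}
From now on each $\Gamma$ comes with a parenthesization of the fibres of $i$, so that $i$ is an arrangement. Morphisms are not required to respect it, so the category changes only by an equivalence. A \emph{function} will mean a local section of $\mc O[\![\hbar]\!]$, and $\boxtimes$ denotes the external product of functions. All our operations are built from $\boxtimes$, differential operators and pullbacks. They therefore commute with restriction, and we omit the open sets.

We let $\mf t_H$ act on functions on $X_\Gamma$ by
\begin{equation}\label{eq:act}
t_{hk}\mapsto\hbar\,\epsilon_h\,t^{\alpha\beta}\xi^h_\alpha\xi^k_\beta\quad\text{if }\epsilon_h=\epsilon_k,\qquad t_{hk}\mapsto0\quad\text{otherwise.}
\end{equation}
The relations hold because $t$ is symmetric and invariant, and the actions at distinct half-edges commute.

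For a vertex $v$ with half-edges $h_1<\dots<h_l$, consider the braid on the half-edges of $\Gamma\sqcup\Gamma$
$$B_v:(h_1^1\cdots h_l^1)(h_1^2\cdots h_l^2)\longrightarrow(h_1^1h_1^2)\cdots(h_l^1h_l^2)$$
in which the first copy passes over the second. The omitted parentheses are those of $i$. The star product of \cite[\S\S~2.3, 3.4]{LS} is given on invariant functions by
\begin{equation}\label{eq:star}
f*g=\Delta^*\Big(\prod_vZ(B_v)\Big)(f\boxtimes g),
\end{equation}
where $\Delta:X_\Gamma\to X_\Gamma\times X_\Gamma$ is the diagonal. Let $\Toph$ be the category of spaces with a sheaf of topologically free associative $\K[\![\hbar]\!]$-algebras, commutative modulo $\hbar$. It is monoidal under the product of spaces and the completed tensor product of sheaves.

\begin{Theorem}[Li-Bland--\v{S}evera]\label{thm:main}
The sheaf $\mc O_{\mc M_\Gamma}[\![\hbar]\!]$ with the product \eqref{eq:star} defines an object $\mc M^\hbar_\Gamma$ of $\Toph$. These objects are the values of a contravariant monoidal functor
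$$\sCol\longrightarrow\Toph$$
whose reduction modulo $\hbar$ is the classical functor $\Gamma\mapsto\mc M_\Gamma$.\footnote{As in \cite{LS}, the coherence maps of a monoidal functor need not be invertible. Ours will be the classical maps $f\otimes g\mapsto f\boxtimes g$, extended $\hbar$-linearly, so they are invertible whenever the classical ones are.}
\end{Theorem}

The geometry enters through three identities which do not involve the associator.

\begin{Lemma}\label{lem:classical}
Let $\phi:\Gamma\to\Gamma'$ be a map.
\begin{itemize}
\item[(a)] $z\,\phi^*=\phi^*\,(\phi_H^!z)$ for all $z\in\exp\mf t_{H'}$.
\item[(b)] If $v\neq\tilde v$ and $\phi(v)=\phi(\tilde v)$, then $i^!t_{v\tilde v}$ annihilates invariant functions.
\item[(c)] If $e\neq\tilde e$ and $\phi(e)=\phi(\tilde e)$, then $\phi^*\,(j^!t_{e\tilde e})=0$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) Equivariance and the Leibniz rule give $\xi^{h'}\phi^*=\phi^*\sum_{\phi(h)=h'}\xi^h$. Using this twice proves the identity for the generators of $\mf t_{H'}$, and hence for all series in them.

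(b) Put $\xi^v=\sum_{i(h)=v}\xi^h$, so that $i^!t_{v\tilde v}$ acts as $\pm\hbar\,t^{\alpha\beta}\xi^v_\alpha\xi^{\tilde v}_\beta$. The actions at $v$ and $\tilde v$ commute. The Lie algebra $\mf c'$ of $C'_{\phi(v)}$ lies in $\mf c_v\cap\mf c_{\tilde v}$, so it annihilates invariant functions under either action. The claim follows because $t\in\mf c'\otimes\g+\g\otimes\mf c'$.

(c) We have a differential operator followed by a pullback, so it suffices to test it on products $\prod_{l\in E}f_l$, with $f_l$ a function on $X_l$. By equivariance, the result is
$$\hbar\sum_{j'(h')=\phi(e)}\epsilon_{h'}\,t^{\alpha\beta}(\xi^{h'}_\alpha\phi^*f_e)(\xi^{h'}_\beta\phi^*f_{\tilde e})\prod_{l\neq e,\tilde e}\phi^*f_l,$$
and this vanishes by \eqref{eq:coiso} for $X'_{\phi(e)}$.
\end{proof}

Now take morphisms $\phi_r:\Gamma_r\to\Gamma'$ for $r=1,\dots,n$, where $n\geq0$. Together they form a map
$$\phi:\Gamma=\Gamma_1\sqcup\dots\sqcup\Gamma_n\longrightarrow\Gamma',$$
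which in general does not underlie a morphism. We declare $\Gamma_r$ to be the $r$-th layer of $\Gamma$. Choose arrangements $u$ of $\phi_V$ and $w$ of $\phi_E$ which are \emph{admissible}, meaning that on each $\Gamma_r$ they induce the orders belonging to $\phi_r$. By \eqref{eq:morph}, the arrangements $u\circ i$ and $i'\circ w_H$ of the map $H\to V'$ agree on layers. Let
$$b:u\circ i\longrightarrow i'\circ w_H$$
be the layered braid provided by Lemma~\ref{lem:layer}. For invariant functions $f_r$ on $X_{\Gamma_r}$, we define
\begin{equation}\label{eq:op}
\la\phi_1,\dots,\phi_n\ra(f_1,\dots,f_n):=\phi^*Z(b)(f_1\boxtimes\dots\boxtimes f_n).
\end{equation}

\begin{Lemma}\label{lem:indep}
The function \eqref{eq:op} is $C_{\Gamma'}$-invariant, and it does not depend on $u$ and $w$.
\end{Lemma}
\begin{proof}
The function $f=f_1\boxtimes\dots\boxtimes f_n$ is $C_\Gamma$-invariant. Let $C_{\Gamma'}$ act on $X_\Gamma$ through $C_\Gamma$, so that $\phi^*$ is equivariant. The series $Z(b)$ involves only those $t_{hk}$ for which $h$ and $k$ lie over a single vertex $v'$ of $\Gamma'$. These operators commute with $C_{\Gamma'}$ because $C'_{v'}$ fixes $t$. This proves invariance.

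Let $\tilde u,\tilde w$ be another admissible choice, with braid $\tilde b$, and let $c:\tilde u\to u$ and $d:w\to\tilde w$ be the layered braids. The composite $(i'\circ d_H)\,b\,(c\circ i)$ is layered, so it equals $\tilde b$ by Lemma~\ref{lem:layer}. Thus \eqref{eq:Z} gives
$$Z(\tilde b)=Z(d_H)\;Z(b)\;i^!Z(c).$$
The last factor fixes $f$, by Lemma~\ref{lem:classical}(b). The first factor is $j_+^!Z(d)\,j_-^!Z(d)$, where $j_\pm$ is the restriction of $j$ to the half-edges of sign $\pm$. Under \eqref{eq:act}, the homomorphisms $j_+^!$ and $j_-^!$ have commuting images, and their sum is $j^!$. Since $Z(d)$ is the exponential of a Lie series, $Z(d_H)$ acts as $j^!Z(d)$. Hence $\phi^*Z(d_H)=\phi^*$ by Lemma~\ref{lem:classical}(c), and $\phi^*Z(\tilde b)f=\phi^*Z(b)f$.
\end{proof}

\begin{Lemma}[Composition law]\label{lem:comp}
For morphisms $\phi_{rs}:\Gamma_{rs}\to\Gamma'_r$ and $\psi_r:\Gamma'_r\to\Gamma''$, where $1\leq r\leq m$, $1\leq s\leq n_r$ and $n_r\geq0$, we have
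\begin{equation}\label{eq:comp}
\la\psi_1,\dots,\psi_m\ra\circ\bigotimes_{r=1}^m\la\phi_{r1},\dots,\phi_{rn_r}\ra=\la\psi_1\phi_{11},\dots,\psi_r\phi_{rs},\dots,\psi_m\phi_{mn_m}\ra,
\end{equation}
with the pairs $(r,s)$ in lexicographic order.
\end{Lemma}
\begin{proof}
Taking disjoint unions gives maps $\Gamma\xrightarrow{\phi}\Gamma'\xrightarrow{\psi}\Gamma''$. Choose the data $u',w',b'$ in \eqref{eq:op} for the outer operation, and let $u,w,b$ be the unions of such data for the $m$ inner ones. Let $f$ be the external product of all the arguments. By Lemma~\ref{lem:classical}(a) and \eqref{eq:Z}, the value of the left hand side is
$$\psi^*Z(b')\,\phi^*Z(b)f=\psi^*\phi^*\,Z(b'\circ w_H)\,Z(u'\circ b)f=(\psi\phi)^*Z(b'')f,$$
where $b''$ is the composite
$$u'\circ u\circ i\xrightarrow{\ u'\circ b\ }u'\circ i'\circ w_H\xrightarrow{\ b'\circ w_H\ }i''\circ(w'\circ w)_H.$$
At a crossing of $u'\circ b$, the two strands have the same $r$ and the over-strand has the smaller $s$. At a crossing of $b'\circ w_H$, the over-strand has the smaller $r$. So $b''$ is layered for the lexicographic order. The arrangements $u'\circ u$ and $w'\circ w$ are admissible, since on $\Gamma_{rs}$ they induce the composites of the orders of $\psi_r$ and $\phi_{rs}$. By Lemma~\ref{lem:indep} we may use them to compute the right hand side, which is therefore also $(\psi\phi)^*Z(b'')f$.
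\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
From the definition, $\la\id\ra$ is the identity and the operation $\la\,\ra$ with no arguments is the constant $1$. For $\la\id,\id\ra$, let $u$ and $w$ consist of the words $v^1v^2$ and $e^1e^2$. Then $b=(B_v)_{v\in V}$ and $\phi^*=\Delta^*$, so $\la\id,\id\ra$ is the product \eqref{eq:star}. In particular, this product preserves invariant functions. The following are instances of \eqref{eq:comp}:
\begin{gather*}
(f_1*f_2)*f_3=\la\id,\id,\id\ra(f_1,f_2,f_3)=f_1*(f_2*f_3),\qquad 1*f=\la\id\ra f=f*1,\\
\la\phi\ra(f*g)=\la\phi,\phi\ra(f,g)=\la\phi\ra f*\la\phi\ra g,\qquad\la\phi\ra1=1,\qquad\la\psi\ra\la\phi\ra=\la\psi\phi\ra.
\end{gather*}
Moreover $Z(b)$ acts as the identity modulo $\hbar$, so $*$ reduces to the usual product and $\la\phi\ra$ to $\phi^*$. Thus $\mc M^\hbar_\Gamma$ lies in $\Toph$, and the classical maps of spaces, together with the sheaf morphisms $\la\phi\ra$, form a functor lifting the classical one.

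Finally, let $\iota_1,\iota_2$ be the inclusions into $\Gamma_1\sqcup\Gamma_2$. The braids defining $\la\iota_1,\iota_2\ra$ and $\la\iota_2,\iota_1\ra$ are identities, so \eqref{eq:comp} gives
$$\la\iota_1\ra f*\la\iota_2\ra g=f\boxtimes g=\la\iota_2\ra g*\la\iota_1\ra f.$$
Hence $f\otimes g\mapsto f\boxtimes g$ is the product of two natural homomorphisms with commuting images, and so it is a natural homomorphism. As $\boxtimes$ is associative and unital, the functor is monoidal.
\end{proof}

\begin{remark}
For a single morphism, $b$ has no crossings. So $\la\phi\ra$ is a change of parenthesization followed by a pullback, as is the morphism constructed in \cite{LS}. Taking $\phi$ to be the identity between two parenthesizations of one $\Gamma$ shows that $\mc M^\hbar_\Gamma$ is independent of this choice, up to canonical isomorphisms compatible with composition.
\end{remark}

\section{Applications}\label{sec:App}

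\subsection{Geometric skeletized Coloured surfaces}
Let $G$ and a coloured surface $\Sigma$ be as in \S~\ref{sec:Intro}. A \emph{skeleton} consists of a sign for each wall and a family of disjoint arcs, called \emph{bones}, running from negative to positive walls, such that $\Sigma$ deformation retracts onto the union of the walls and bones. The morphisms considered are orientation preserving embeddings which send walls into walls of the same colour and sign, and send each bone to an arc homotopic to a bone relative to the walls.

Such a surface defines an object $K(\Sigma)$ of $\sCol$, as in \cite[\S~3.3]{LS}. Its vertices are the walls, its edges are the bones, and $X_e=G$ with the actions by left and right translation. The half-edges at a positive wall carry the boundary order $\prec$, and those at a negative wall carry the opposite order, so that parallel bones are ordered alike at their two ends. An embedding gives a morphism in $\sCol$, whose fibres are ordered by position along the walls of the target.

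Holonomy along the bones identifies the moduli space of $\Sigma$ with $\mc M_{K(\Sigma)}$. By \cite{LSquilt} (restated in \cite[\S~5]{LSquant}), its Goldman-type Poisson bracket is the one induced on invariant functions by the bivector field
\begin{equation}\label{eq:pi}
\pi=-\frac12\sum_v\ \sum_{\substack{h,k\in i^{-1}(v)\\h\prec k}}t^{\alpha\beta}\,\xi^h_\alpha\wedge\xi^k_\beta
\end{equation}
on $G^E$, where $\xi\wedge\eta=\xi\otimes\eta-\eta\otimes\xi$.

\begin{Theorem}[Li-Bland--\v{S}evera]\label{thm:geom}
The functor $\Sigma\mapsto\mc M^\hbar_{K(\Sigma)}$ is a deformation quantization of the Poisson moduli space functor. That is, the bracket $(f*g-g*f)/\hbar \bmod\hbar$ is given by \eqref{eq:pi}, and modulo $\hbar$ an embedding acts by restriction of flat bundles. Consequently, any diagram of coloured surfaces which admits compatible skeleta can be quantized coherently.
\end{Theorem}
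\begin{proof}
In $B_v$, the strand $k^1$ crosses over $h^2$ from left to right once if $h<k$, and there are no other crossings. Since $\Phi$ has no linear term,
$$f*g=fg+\frac\hbar2\sum_v\epsilon_v\sum_{\substack{h,k\in i^{-1}(v)\\h<k}}t^{\alpha\beta}(\xi^k_\alpha f)(\xi^h_\beta g)+O(\hbar^2).$$
The bracket therefore comes from $-\frac12\sum_v\epsilon_v\sum_{h<k}t^{\alpha\beta}\xi^h_\alpha\wedge\xi^k_\beta$. The summand is antisymmetric in $h$ and $k$, so at a negative wall the sign $\epsilon_v$ cancels the reversal of the order. This gives \eqref{eq:pi}.

When a flat bundle is restricted along an embedding, its holonomy along a bone $e$ is the original holonomy along the bone $\phi(e)$. Thus restriction acts on functions by $\phi^*$, which is $\la\phi\ra$ modulo $\hbar$.
\end{proof}

\subsection{Poisson Algebraic groups}
The quantizations of Poisson algebraic groups and of their actions in \cite[\S~4]{LS} are deduced there from the two theorems above, and we do not repeat those deductions. We only record what \eqref{eq:op} gives for the coproduct.

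Let $\Gamma^{(n)}$ have one positive vertex and $n+1$ edges with one half each, all coloured by the Poisson group, with $\g$ the double of its Lie bialgebra. Parenthesize $\Gamma^{(2)}$ as $(x\,y)\,z$, and number the half-edges of $\Gamma^{(1)}\sqcup\Gamma^{(1)}$ as $1,2$ and $3,4$. The coproduct of \cite{LS} is $\la\mu\ra^{-1}\la\delta\ra$, where $\delta:\Gamma^{(1)}\to\Gamma^{(2)}$ omits $y$, and $\mu:\Gamma^{(1)}\sqcup\Gamma^{(1)}\to\Gamma^{(2)}$ sends $1,2,3,4$ to $x,y,y,z$. The braid for $\delta$ is an identity, and the braid for $\mu$ is $(1\,2)(3\,4)\to((1\,2)\,3)\,4\to(1\,(2\,3))\,4$. Hence
$$\la\delta\ra=\delta^*,\qquad\la\mu\ra=\mu^*\,\Phi(t_{12},t_{23})\,\Phi(t_{13}+t_{23},t_{34})^{-1}.$$

\begin{thebibliography}{99}

\bibitem{BFSV} C.~Balteanu, Z.~Fiedorowicz, R.~Schw\"anzl and R.~Vogt, \emph{Iterated monoidal categories}, Adv. Math. \textbf{176} (2003), 277--349.

\bibitem{BN} D.~Bar-Natan, \emph{On associators and the Grothendieck--Teichm\"uller group I}, Selecta Math. (N.S.) \textbf{4} (1998), 183--212.

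\bibitem{Dr} V.~G.~Drinfel'd, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.

\bibitem{Fr} B.~Fresse, \emph{Homotopy of operads and Grothendieck--Teichm\"uller groups, Part 1}, Math. Surveys Monogr. \textbf{217}, Amer. Math. Soc., 2017.

\bibitem{KKMP} E.~Karlsson, C.~Keller, L.~M\"uller and J.~Pulmann, \emph{Deformation quantization via categorical factorization homology}, arXiv:2410.12516.

\bibitem{LS} D.~Li-Bland and P.~\v{S}evera, \emph{Coherent quantization using coloured surfaces}, arXiv:1510.05615.

\bibitem{LSquilt} D.~Li-Bland and P.~\v{S}evera, \emph{Moduli spaces for quilted surfaces and Poisson structures}, Doc. Math. \textbf{20} (2015), 1071--1135.

\bibitem{LSquant} D.~Li-Bland and P.~\v{S}evera, \emph{On deformation quantization of Poisson--Lie groups and moduli spaces of flat connections}, arXiv:1307.2047.

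\bibitem{Pis} C.~Pisani, \emph{Sequential multicategories}, arXiv:1402.0253.

\bibitem{Pul} J.~Pulmann, \emph{Pentagon equation in deformation quantization of character varieties}, arXiv:2610.35446.

\bibitem{PS} J.~Pulmann and P.~\v{S}evera, \emph{Quantization of Poisson Hopf algebras}, arXiv:1906.10616.

\bibitem{Sev} P.~\v{S}evera, \emph{Quantization of Lie bialgebras revisited}, arXiv:1401.6164.

\bibitem{Tur} V.~G.~Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 635--704.

\end{thebibliography}
\end{document}
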